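# Boundary estimates for parabolic nonlocal equations with arbitrary Lévy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlocal parabolic equations in divergence form whose kernel is a Hölder continuous, time-dependent multiple of an arbitrary symmetric Lévy measure. We find the exact boundary decay of solutions in half-spaces, with constants independent of the measure, and in $C^{1,\alpha}$ domains under a compatibility condition. For all operators of order $2s$, including singular ones, we deduce the optimal $C^s$ regularity, a Hopf lemma, a higher order boundary Harnack principle, and sharp near-diagonal Dirichlet heat kernel bounds. The main tool is a multiscale entropy estimate, which allows us to freeze coefficients without any interior regularity theory.

## 1. Introduction

This article determines the boundary behavior of solutions to

$$
\partial_tu-\mathcal L_tu=f\ \text{ in }(-1,0)\times(\Omega\cap B_1),\qquad u=0\ \text{ in }(-1,0)\times(B_1\setminus\Omega),\tag{1.1}
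$$

where $\Omega\subset\mathbb R^d$, $d\ge1$, and $\mathcal L_t$ is the divergence form operator

$$
\mathcal L_tu(x)=\mathrm{p.v.}\int\big(u(x+h)-u(x)\big)\,a(t,x,x+h)\,\nu(dh),\tag{1.2}
$$

understood in the weak sense. Here $\nu$ is *any* symmetric Lévy measure, normalized by $\int(1\wedge|h|^2)\,\nu(dh)=1$. The Borel coefficient $a$ satisfies, for some $\sigma>0$ and $0<\lambda\le\Lambda$,

$$
\lambda\le a(t,x,y)=a(t,y,x)\le\Lambda,\qquad |a(t',x+z,y+z)-a(t,x,y)|\le\Lambda(|z|+|t-t'|)^\sigma.\tag{1.3}
$$

### 1.1. Arbitrary Lévy measures

For $\nu(dh)=c|h|^{-d-2s}dh$, this class of operators was treated by Svinger and Weidner [SW25], following the elliptic results in [RW24, KW24]. They prove $C^s$ regularity, a Hopf lemma, a boundary Harnack principle, and Dirichlet heat kernel estimates extending [CKS10, CS25]. These results, like those in [GKK20, KNW26], require two-sided pointwise bounds on the kernel.

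Much more general measures can be handled when the coefficient is constant. We refer to [RS16, FR17] for stable operators, to Grube and Ros-Oton [GR26] for all translation invariant elliptic operators of order $2s$, and to [BGR15, U26] for isotropic unimodal Lévy processes. On the half-line, the boundary behavior is known for every symmetric Lévy process [KMR13, BGR15]. That result rests on the Wiener–Hopf factorization, which needs translation invariance. This leads to the following question.

> Does the sharp boundary behavior persist for variable coefficients when nothing is assumed about $\nu$?

The measure may be singular or atomic, and its order may vary with the direction and the scale. In general there is then no Harnack inequality, no heat kernel, and no regularizing effect. Nevertheless, the answer is positive.

For $r>0$ and a unit vector $e$, set

$$
V_e(r)=\Big(\int 1\wedge\frac{(h\cdot e)^2}{r^2}\,\nu(dh)\Big)^{-1/2},\qquad V(r)=\Big(\int 1\wedge\frac{|h|^2}{r^2}\,\nu(dh)\Big)^{-1/2}.
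$$

Let $d_\Omega(x)=\operatorname{dist}(x,\Omega^c)$. Let $n(x)=\nabla d_\Omega(x)$, which for a.e. $x\in\Omega$ is the unit vector pointing from the nearest boundary point to $x$. We write $P^\Omega_{t_0,t}g$ for the solution at time $t$ of the homogeneous equation in $\Omega$, with zero exterior data and value $g$ at time $t_0$. All $C^{1,\alpha}$ domains are uniformly $C^{1,\alpha}$, with $\alpha\in(0,1]$.

**Theorem 1.1.** *Assume (1.3). Let $\Omega$ be a half-space, or a $C^{1,\alpha}$ domain such that, for some $M,\kappa>0$,*

$$
V_n(r^{1+\alpha})\le M\,V(r)^{1+\kappa}\quad\text{for all }r\le1\text{ and all normals }n\text{ of }\partial\Omega.\tag{1.4}
$$

*Then there are $T_0,C>0$ such that the following hold.*

*(i) For $0<t\le T_0$ and a.e. $x\in\Omega$,*

$$
C^{-1}\Big(1\wedge\frac{V_{n(x)}(d_\Omega(x))}{\sqrt t}\Big)\le P^\Omega_{0,t}1(x)\le C\Big(1\wedge\frac{V_{n(x)}(d_\Omega(x))}{\sqrt t}\Big).
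$$

*(ii) Every bounded weak solution of (1.1) with bounded $f$ satisfies*

$$
|u(t,x)|\le C\big(\|u\|_\infty+\|f\|_\infty\big)V_{n(x)}(d_\Omega(x))\quad\text{a.e. in }(-\tfrac34,0)\times(\Omega\cap B_{3/4}).
$$

*The upper bounds in (i) and (ii) also hold in every convex domain. For half-spaces and convex domains, $T_0$ and $C$ depend only on $d,\sigma,\lambda,\Lambda$. In the $C^{1,\alpha}$ case they also depend on $M$, $\kappa$, and the $C^{1,\alpha}$ character of $\Omega$.*

Let $\psi(\xi)=\int(1-\cos h\cdot\xi)\,\nu(dh)$ be the symbol of $\nu$. Condition (1.4) holds in every $C^{1,\alpha}$ domain in each of the following cases:

- $c|\xi|^{\beta_1}\le\psi(\xi)\le C|\xi|^{\beta_2}$ for $|\xi|\ge1$, where $\beta_2<(1+\alpha)\beta_1$.
- $V_e\asymp V$ on $(0,1]$, and $V(\theta r)\le C\theta^\beta V(r)$ for $\theta,r\le1$ and some $\beta>0$.

Some condition is needed in curved domains. If $\nu$ is a stable measure carried by a line and $\Omega$ is a disc, the equation decouples into problems on parallel chords. Near a point of tangency the chords are short while $V_n$ is large, so the lower bound in (i) fails.

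### 1.2. Optimal boundary regularity

We now consider general operators of order $2s$, where $s\in(0,1)$:

$$
\lambda|\xi|^{2s}\le\psi(\xi)\le\Lambda|\xi|^{2s}\qquad\text{for }|\xi|\ge1.\tag{1.5}
$$

By $C^\beta_p$ we denote the functions that are $C^\beta$ in $x$ and $C^{\beta/2s}$ in $t$. In the next three theorems, constants depend only on $d,s,\sigma,\lambda,\Lambda$ and the $C^{1,\alpha}$ character of $\Omega$, unless stated otherwise.

**Theorem 1.2.** *Assume (1.3) and (1.5), and let $\Omega$ be a $C^{1,\alpha}$ domain with $0\in\partial\Omega$. Let $u$ be a bounded weak solution of (1.1) with bounded $f$.*

*(i) We have $\|u\|_{C^s_p((-1/2,0)\times B_{1/2})}\le C(\|u\|_\infty+\|f\|_\infty)$.*

*(ii) If $u\ge0$ and $f\ge0$, then in $(-\frac12,0)\times B_{1/2}$,*

$$
u\ge c\,d_\Omega^s\ \operatorname{ess\,inf}\big\{u(t,y):\ t\in(-\tfrac34,0),\ y\in B_{3/4},\ d_\Omega(y)\ge c\big\}.
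$$

**Theorem 1.3.** *In the setting of Theorem 1.2, let $u_1,u_2$ be solutions with $\|u_i\|_\infty+\|f_i\|_\infty\le1$. Assume that $u_2\ge c_0d_\Omega^s$ in $(-\frac12,0)\times B_{1/2}$ for some $c_0>0$. Then, for every $\beta\in(0,s)$,*

$$
\|u_1/u_2\|_{C^\beta_p((-1/4,0)\times(\Omega\cap B_{1/4}))}\le C,
$$

*where $C$ also depends on $\beta$ and $c_0$.*

In $C^{1,\alpha}$ domains, these theorems extend the results of [GR26] to variable coefficients and to parabolic equations. For bounded data, they remove the pointwise kernel bounds from [SW25]. The exponent in [SW25, Theorem 1.2] cannot exceed the Hölder exponent of the coefficient, so Theorem 1.3 is an improvement even for the kernels considered there. We do not treat the unbounded sources and tails allowed in [SW25].

### 1.3. Dirichlet heat kernel estimates

**Theorem 1.4.** *Assume (1.3) and (1.5), and let $\Omega$ be a $C^{1,\alpha}$ domain. For $t\le T_0$, the operator $P^\Omega_{0,t}$ has a kernel $p_\Omega$, and for a.e. $x,y\in\Omega$,*

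$$
p_\Omega(t,x,y)\le C\Big(1\wedge\frac{d_\Omega^s(x)}{\sqrt t}\Big)\Big(1\wedge\frac{d_\Omega^s(y)}{\sqrt t}\Big)t^{-\frac d{2s}}.
$$

*The matching lower bound holds whenever $|x-y|\le c\,t^{1/2s}$.*

The usual off-diagonal factor $t|x-y|^{-d-2s}$ cannot appear in this generality. It is already incorrect for $\sum_i(-\partial_i^2)^s$ in $\mathbb R^d$, $d\ge2$.

### 1.4. Strategy of the proofs

All key estimates are independent of $\nu$, so it suffices to prove them for finite $\nu$. Then $\mathcal L_t$ generates an elementary jump process $X$.

**Freezing without regularity.** The obstacle to freezing the coefficient is the drift $\int h\,a(t,x,x+h)\,\nu(dh)$. For Hölder continuous $a$, it admits no uniform pointwise bound. We show that its time integral is nevertheless negligible from every starting point (Proposition 3.2).

To do so, we mollify the law of $X_t$ at every scale $r$. Its entropy can change only by about $\log(1/r)$. This controls its Fisher information up to a commutator. The commutator is bounded by the Fisher informations at the scales $\theta\le r$, with small weights $\theta^\sigma$, so the system of inequalities closes.

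The use of entropy goes back to Nash [Nas58], and that of mollification commutators to DiPerna and Lions [DL89]. We also use the stochastic sewing argument of Lê [Lê20].

**Iteration without a Harnack inequality.** Let $U$ be the half-line profile of the frozen operator. Along dyadic times we track the survival probability and the expectation of $U$ on the surviving paths. The second quantity controls the first, and it is conserved up to a small multiple of the first (Proposition 5.3). Almost conserved functionals of this type are familiar for conditioned random walks; see for instance [DSW18].

### 1.5. Outline

Section 2 contains preliminaries. Sections 3 and 4 give the entropy and freezing estimates. Theorems 1.1–1.4 are proved in Sections 5–8.

## 2. Preliminaries

### 2.1. Notation and weak solution concept

We write $\delta_hu(x)=u(x+h)-u(x)$ and $a_h(t,x)=a(t,x,x+h)$. Decreasing $\sigma$, we assume $\sigma<\frac12$. The hypotheses are invariant under translations and time reversal.

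We set $V(0)=V_e(0)=0$. If $\nu$ is carried by $e^\perp$, then $V_e=\infty$ on $(0,\infty)$. Otherwise $V_e$ is nondecreasing, continuous on $(0,\infty)$, and unbounded. It is subadditive because $V_e(r)/r$ is nonincreasing. The same holds for $V$. Whenever $\int(1\wedge|h|^2)\,d\nu\le1$, we have

$$
V_e(r)\ge V(r)\ge r\wedge1.\tag{2.1}
$$

Define

$$
\mathcal E_t(u,\varphi)=\frac12\iint\delta_hu\,\delta_h\varphi\,a_h\,dx\,\nu(dh).
$$

Let $H$ be the space of functions in $L^2(\mathbb R^d)$ with finite energy. For an open set $D$, let $H_D$ be the subspace of functions vanishing a.e. outside $D$.

The operators $P^D_{t_0,t}$ are given by Lions' theorem in $H_D$. They are sub-Markovian and extend to $L^\infty$ by monotone limits. Their adjoints are the corresponding operators for the time-reversed coefficient. We omit $D$ when $D=\mathbb R^d$.

A bounded function $u$ on $(-1,0)\times\mathbb R^d$ is a *weak solution* of (1.1) if it vanishes in $B_1\setminus\Omega$, if $\chi u\in L^2_tH$ for all $\chi\in C_c^\infty(B_1)$, and if

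$$
\frac d{dt}\int u\varphi+\mathcal E_t(u,\varphi)=\int f\varphi
$$

in the sense of distributions, for all $\varphi\in H_\Omega$ with compact support in $B_1$.

Take a cutoff $0\le\chi\le1$ with $\chi=1$ on $B_{15/16}$. Then $\chi u\in L^2_tH_\Omega\cap H^1_tH_\Omega^*\subset C_tL^2$. It solves the equation in $\Omega\cap B_{7/8}$ with source $f+\mathcal L_t((1-\chi)u)$. This source is bounded, and it is nonnegative if $u,f\ge0$. In Sections 5 and 6 we replace $u$ by $\chi u$ and normalize $\|u\|_\infty+\|f\|_\infty\le1$.

We use the weak maximum principle freely. It follows by testing with the positive part of a subsolution after mollifying in time.

### 2.2. Reduction to finite measures

Let $\nu$ be finite. Let $\Pi$ be a Poisson random measure on $(0,\infty)\times\mathbb R^d\times(0,\Lambda)$ with intensity $dt\,\nu(dh)\,dw$ and natural filtration $(\mathcal F_t)$. Define

$$
X_t=x+\int_{t'\le t}h\,\mathbf 1\{w\le a_h(t',X_{t'-})\}\,\Pi(dt',dh,dw).\tag{2.2}
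$$

This is a Markov process with piecewise constant paths and bounded generator $\mathcal L_t$. If it is run with the coefficient $a(t_1-t,\cdot,\cdot)$, then

$$
P^D_{t_1-T,t_1}g(x)=\mathbb E\big[g(X_T);\ X_t\in D\text{ for all }t\le T\big].\tag{2.3}
$$

For general $\nu$, a superscript $m$ refers to the finite measure $\nu^m=\mathbf 1_{\{|h|>1/m\}}\nu$.

**Lemma 2.1.** *For $g\in L^2\cap L^\infty$, we have $P^{D,m}_{t_0,t}g\rightharpoonup P^D_{t_0,t}g$ in $L^2$. In particular,*

$$
\liminf_mP^{D,m}_{t_0,t}g\le P^D_{t_0,t}g\le\limsup_mP^{D,m}_{t_0,t}g\quad\text{a.e.}\tag{2.4}
$$

*Moreover, $V^m\ge V$. If $V_e$ is finite, then $V_e^m\to V_e$ uniformly on bounded intervals.*

*Proof.* Let $u_m(t)=P^{D,m}_{t_0,t}g$. The energy identity bounds $u_m$ in $L^\infty_tL^2$ and $\mathbf 1_{\{|h|>1/m\}}\delta_hu_m$ in $L^2(dt\,dx\,d\nu)$. Along a subsequence, these converge weakly to some $u$ and to $\delta_hu$. The second limit is identified on each set $\{|h|>1/k\}$.

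Thus $u\in L^2_tH_D$, and we can pass to the limit in

$$
\int u_m(t)\varphi+\int_{t_0}^t\mathcal E^m_{t'}(u_m,\varphi)\,dt'=\int g\varphi,\qquad\varphi\in H_D.
$$

Uniqueness gives the first claim, and Fatou's lemma gives (2.4). The last claim follows from monotone convergence and Dini's theorem, applied to the continuous extensions from $(0,\infty)$ to $[0,\infty)$. ∎

## 3. An entropy estimate

In Sections 3 and 4, $\nu$ is finite with $\int(1\wedge|h|^2)\,d\nu\le1$. Constants depend only on $d,\sigma,\lambda,\Lambda$.

For a finite measure $\mu$, define $\delta_h\mu$ by $\langle\varphi,\delta_h\mu\rangle=\langle\delta_{-h}\varphi,\mu\rangle$. If $G_{-h}(x+h)=-G_h(x)$, the symmetry of $\nu$ gives

$$
\int\langle G_h,\mu\rangle\,\nu(dh)=-\frac12\int\langle G_h,\delta_h\mu\rangle\,\nu(dh).\tag{3.1}
$$

Taking $G_h=a_h\delta_h\varphi$, we see that the law $\mu_t$ of $X_t$ satisfies

$$
\frac d{dt}\langle\varphi,\mu_t\rangle=-\frac12\int\langle a_h\delta_h\varphi,\delta_h\mu_t\rangle\,\nu(dh).\tag{3.2}
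$$

Let $k_r(x)=c_dr(r^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, and let $\dot k_r=\partial_rk_r$. We use

$$
k_r*k_\theta=k_{r+\theta}\le2k_r\ \ (\theta\le r),\qquad |\dot k_r|+|\nabla k_r|\le Ck_r/r,\qquad\int\dot k_r=0.
$$

Define the following functions of $(t,x,h)$:

$$
\rho_r=k_r*\mu_t,\quad m_r=\rho_r(x)+\rho_r(x+h),\quad J_r=k_r*(a_h\delta_h\mu_t),\quad\Gamma_r=J_r-a_h\delta_h\rho_r.
$$

Finally, set

$$
\|F\|_r^2=\int_0^1\!\!\iint\frac{F^2}{m_r}\,dx\,\nu(dh)\,dt.
$$

**Lemma 3.1.** *Assume that $\nu$ is supported in $\overline{B_1}$ and that $X_0=0$. There is $r_1\in(0,1)$ such that, for all $r\le r_1$,*

$$
\|\delta_h\rho_r\|_r\le Cr^{-\sigma/2},\qquad\|\Gamma_r\|_r\le Cr^{\sigma/2}.
$$

*Proof.* Let $r_1$ be chosen below, and put

$$
K=\sup_{r\le r_1}r^{\sigma/2}\|\delta_h\rho_r\|_r.
$$

This is finite, since $\|\delta_h\rho_r\|_r^2\le2\nu(\mathbb R^d)$. Constants denoted by $C$ do not depend on $r_1$.

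Since $\partial_\theta k_{2\theta}=2k_\theta*\dot k_\theta$, every bounded Hölder function $b$ satisfies

$$
\langle b,\delta_h\mu_t\rangle=\int(k_r*b)\,\delta_h\rho_r\,dx-2\int_0^r\!\!\int(\dot k_\theta*b)\,\delta_h\rho_\theta\,dx\,d\theta.\tag{3.3}
$$

**Step 1: pairing with Hölder functions.** Let $b_h(t,\cdot)$ be bounded, with $[b_h(t,\cdot)]_{C^\sigma}\le g(h)$. We claim that for $T\le1$ and $r\le r_1$,

$$
\Big|\int_0^T\!\!\int\langle b_h,\delta_h\mu_t\rangle\,\nu(dh)\,dt\Big|\le C\|g\|_{L^2(\nu)}\big(Tr^{\sigma-1}+\sqrt T\,r^{\sigma/2}K\big).\tag{3.4}
$$

The first term in (3.3) equals $\langle\delta_{-h}(k_{2r}*b_h),\mu_t\rangle$. It is bounded by $Cg(h)|h|r^{\sigma-1}$, and $\int g|h|\,d\nu\le\|g\|_{L^2(\nu)}$.

For the second term we have $|\dot k_\theta*b_h|\le Cg(h)\theta^{\sigma-1}$. Since $\int m_\theta\,dx=2$, the Cauchy–Schwarz inequality gives

$$
\int_0^T\!\!\iint g\,|\delta_h\rho_\theta|\le\sqrt{2T}\,\|g\|_{L^2(\nu)}\,\theta^{-\sigma/2}K.
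$$

Integration in $\theta$ proves (3.4).

**Step 2: the commutator.** We claim that

$$
\|\Gamma_r\|_r\le Cr^{\sigma/2}K.\tag{3.5}
$$

Fix $t,x,h$. Then $\Gamma_r=\langle b,\delta_h\mu_t\rangle$, where $b(y)=k_r(x-y)(a_h(y)-a_h(x))$.

Put $W(z)=(r+|z|)^\sigma k_r(z)$. Since $W\asymp r(r+|z|)^{-d-1+\sigma}$, we have $k_r*W\le CW$. By (1.3),

$$
|b(y)|\le CW(x-y),\qquad|b(y-z)-b(y)|\le C(|z|/r)^\sigma W(x-y)\quad\text{for }|z|\le r.
$$

For $|z|>r\ge\theta$ we have $k_\theta(z)\le C(\theta/r)k_r(z)$. Consequently,

$$
|\dot k_\theta*b(y)|\le\frac C\theta\int k_\theta(z)\,|b(y-z)-b(y)|\,dz\le\frac C\theta\Big(\frac\theta r\Big)^\sigma W(x-y).
$$

Also $|k_r*b(y)|\le CW(x-y)$. Thus (3.3) yields

$$
|\Gamma_r|\le C\,W*|\delta_h\rho_r|+C\int_0^r\Big(\frac\theta r\Big)^\sigma W*|\delta_h\rho_\theta|\,\frac{d\theta}\theta.
$$

For $\theta\le r$, the Cauchy–Schwarz inequality gives

$$
\big(W*|\delta_h\rho_\theta|\big)^2\le(k_r*m_\theta)\,\Big(\frac{W^2}{k_r}*\frac{|\delta_h\rho_\theta|^2}{m_\theta}\Big).
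$$

Here $k_r*m_\theta\le2m_r$, and $\int W^2/k_r=Cr^{2\sigma}$ because $2\sigma<1$. Therefore

$$
\big\|W*|\delta_h\rho_\theta|\big\|_r\le Cr^\sigma\|\delta_h\rho_\theta\|_\theta\le Cr^\sigma\theta^{-\sigma/2}K.
$$

Minkowski's inequality now proves (3.5).

**Step 3: entropy dissipation.** Let $\mathcal H(t)=\int\rho_r\log\rho_r\,dx$. For fixed $r$ and $\nu$, we have $|\partial_t\rho_r|\lesssim\rho_r$. Since $\mu_t$ has an atom at $0$, we also have $|\log\rho_r|\lesssim\log(2+|x|)$. Hence we may differentiate, and (3.2) gives

$$
\mathcal H'(t)=-\frac12\iint\delta_h\log\rho_r\;J_r\,dx\,\nu(dh).
$$

Write $A=\rho_r(x+h)$ and $B=\rho_r(x)$. We claim that

$$
J_r\log\frac AB\ge c\,\frac{(A-B)^2}{A+B}-C\,\frac{\Gamma_r^2}{A+B}.\tag{3.6}
$$

We use $(A-B)\log(A/B)\ge2(A-B)^2/(A+B)$, together with

$$
\lambda A-\Lambda B\le J_r\le\Lambda A-\lambda B.
$$

If $A/B$ or $B/A$ exceeds $2\Lambda/\lambda$, then $J_r/(A-B)\ge\lambda/2$, which implies (3.6). Otherwise $|\log(A/B)|\le C|A-B|/(A+B)$. In that case (3.6) follows from $J_r=a_h(A-B)+\Gamma_r$ and Young's inequality.

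Integrating (3.6) and using (3.5), we obtain

$$
c\,\|\delta_h\rho_r\|_r^2\le\mathcal H(0)-\mathcal H(1)+Cr^\sigma K^2.\tag{3.7}
$$

**Step 4: conclusion.** We have $\mathcal H(0)\le d\log(1/r)+C$. Comparing $\rho_r$ with the probability density $c(1+|x|)^{-d-1}$ through Jensen's inequality gives

$$
-\mathcal H(1)\le C+C\,\mathbb E|X_1|.
$$

For $\varphi(x)=\sqrt{1+|x|^2}$, we have $[a_h\delta_h\varphi]_{C^\sigma}\le C|h|$. By (3.2) and (3.4) with $r=r_1$,

$$
\mathbb E|X_1|\le C(r_1^{\sigma-1}+K).
$$

Multiply (3.7) by $r^\sigma$ and take the supremum over $r\le r_1$. This gives

$$
K^2\le Cr_1^{\sigma-1}+CK+Cr_1^{2\sigma}K^2.
$$

Choose $r_1$ with $Cr_1^{2\sigma}\le\frac12$. Then $K$ is bounded independently of $\nu$, and (3.5) completes the proof. ∎

Our main application of Lemma 3.1 is the following bound on the drift.

**Proposition 3.2.** *Let $g\in L^2(\nu)$ be odd, and let*

$$
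A_t=\int_0^t\!\!\int g(h)\,a_h(t',X_{t'})\,\nu(dh)\,dt'.
$$

*Then, for every starting point and every $T\le1$,*

$$
\mathbb E\sup_{t\le T}A_t^2\le C\|g\|_{L^2(\nu)}^2\,T^{1+\sigma/2}.
$$

*Proof.* Normalize $\|g\|_{L^2(\nu)}=1$ and put $\vartheta=\frac12+\frac\sigma4$. We first show that

$$
|\mathbb EA_T|\le CT^\vartheta.\tag{3.8}
$$

If $\nu$ is supported in $\overline{B_1}$, this follows from (3.1) and (3.4), with $G_h=b_h=g(h)a_h$ and $r=r_1\sqrt T$.

In general, the region $|h|>1$ contributes at most $\Lambda T$. For the remaining part, condition on the points of $\Pi$ with $|h|>1$. Their expected number before time $1$ is at most $\Lambda$. Between them, $X$ evolves according to $\mathbf 1_{\{|h|\le1\}}\nu$, and the first case applies on each interval. This proves (3.8).

By the Markov property, $B_{t,t'}=\mathbb E[A_{t'}-A_t\mid\mathcal F_t]$ satisfies $|B_{t,t'}|\le C(t'-t)^\vartheta$. Divide $[t,t']$ into $2^k$ equal intervals, and let $\Sigma_k$ be the sum of $B$ over these intervals. Then $\Sigma_{k+1}-\Sigma_k$ is a sum of $2^k$ martingale differences, so

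$$
\|\Sigma_{k+1}-\Sigma_k\|_{L^2(\mathbb P)}\le C2^{k/2}\big(2^{-k}(t'-t)\big)^\vartheta.
$$

Also $A_{t'}-A_t-\Sigma_k$ is a sum of $2^k$ martingale differences of size $O(2^{-k})$, because $\nu$ is finite. Hence it tends to zero in $L^2(\mathbb P)$. Since $\vartheta>\frac12$, summation gives

$$
\|A_{t'}-A_t\|_{L^2(\mathbb P)}\le C(t'-t)^\vartheta.
$$

Finally, $\sup_{t\le T}|A_t|$ is at most the sum over $k$ of the largest dyadic increment of generation $k$. Its $L^2$ norm is therefore at most $C\sum_k2^{k/2}(2^{-k}T)^\vartheta\le CT^\vartheta$. ∎

In Section 6 we will also need some a priori continuity.

**Lemma 3.3.** *For $0\le t-t_0\le1$, we have $\|P_{t_0,t}g\|_{C^{\sigma/2}}\le C\|g\|_{C^{\sigma/2}}$.*

*Proof.* The part of $\mathcal L_t$ with $|h|>1$ has norm at most $C$ on $C^{\sigma/2}$. By the perturbation series, we may assume that $\nu$ is supported in $\overline{B_1}$.

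Let $\|g\|_{C^{\sigma/2}}\le1$, and let $u$ solve $\partial_tu+\mathcal L_tu=0$ with $u(T)=g$, where $T\le1$. By (3.1) and (3.2),

$$
\frac d{dt}\int u\rho_r=-\frac12\iint\delta_hu\,\Gamma_r,\qquad
\frac d{dt}\int u^2\rho_r=\frac12\iint a_h|\delta_hu|^2m_r-\frac12\iint\delta_h(u^2)\,\Gamma_r.
$$

Put $E^2=\int_0^T\!\iint|\delta_hu|^2m_r$. The second identity gives $E^2\le C+CE\|\Gamma_r\|_r$, so $E\le C$. The first identity then gives

$$
\big|\mathbb E(k_r*g)(X_T)-(k_r*u(0,\cdot))(0)\big|\le Cr^{\sigma/2}.
$$

We also have $|k_r*g-g|\le Cr^{\sigma/2}$ and $u(0,0)=\mathbb Eg(X_T)$. Translating the starting point, we conclude that

$$
\|u(0,\cdot)-k_r*u(0,\cdot)\|_\infty\le Cr^{\sigma/2}\qquad\text{for }r\le r_1.
$$

This is the classical characterization of $C^{\sigma/2}$ by Poisson integrals. Reversing time finishes the proof. ∎

## 4. Freezing estimates

Let $T\le1$, $|t_*|\le T$, and $z\in\mathbb R^d$. The coefficient frozen at $(t_*,z)$ is the even function

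$$
\bar a(h)=a(t_*,z-h/2,z+h/2).
$$

Using the same Poisson measure as in (2.2), define

$$
Y_t=\int_{t'\le t}h\,\mathbf 1\{w\le\bar a(h)\}\,\Pi(dt',dh,dw),\qquad Z_t=X_t-x-Y_t.
$$

Then $Y$ is a symmetric Lévy process. We write $R_t=\sup_{t'\le t}|X_{t'}-x|$.

**Lemma 4.1.** *Let $p\in[1,2)$ and $|e|=1$. The following hold, with constants also depending on $p$.*

*(i) We have $\mathbb P(R_T>r)\le CT/V(r)^2$ for all $r>0$, and*

$$
\mathbb EV(R_T)^p+\mathbb EV_e\Big(\sup_{t\le T}|(X_t-x)\cdot e|\Big)^p\le CT^{p/2}.
$$

*The same holds with $Y$ in place of $X-x$.*

*(ii) With $\varepsilon=(T^{1/4}+|x-z|\wedge1)^\sigma$,*

$$
\mathbb EV_e\Big(\sup_{t\le T}|Z_t\cdot e|\Big)^p\le CT^{p/2}\varepsilon^{1-p/2}.
$$

*Proof.* (i) We combine Pruitt's truncation [Pru81] with Proposition 3.2. Let $g(h)=(h\cdot e)\mathbf 1\{|h\cdot e|\le r\}$, so that $\|g\|_{L^2(\nu)}\le r/V_e(r)$.

Outside an event of probability at most $\Lambda T/V_e(r)^2$, the measure $\Pi$ has no point with $|h\cdot e|>r$ before time $T$. In that case $(X_t-x)\cdot e=M_t+A_t$, where $M$ is a martingale with $\mathbb EM_T^2\le\Lambda T\|g\|^2_{L^2(\nu)}$. Doob's inequality and Proposition 3.2 give

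$$
\mathbb P\Big(\sup_{t\le T}|(X_t-x)\cdot e|>r\Big)\le\frac{CT}{V_e(r)^2}.
$$

Summing over the coordinate directions gives the tail bound for $R_T$. By continuity and monotonicity of $V_e$ and $V$, the two random variables in (i) exceed $v>0$ with probability at most $CT/v^2$. The moment bounds follow. For $Y$, take $\bar a$ as the coefficient.

(ii) Put $\rho=T^{1/4}$. Let $\mathcal B$ be the event that $R_T>\rho$, or that $\Pi$ has a point with $|h|>\rho$ before time $T$. By (i) and (2.1), $\mathbb P(\mathcal B)\le C\sqrt T\le C\varepsilon$.

Stop all processes when $|X-x|$ first exceeds $\rho$. Up to this time, $|a_h(t,X_{t-})-\bar a(h)|\le C\varepsilon$ for $|h|\le\rho$. So in this range, the jumps made by exactly one of $X$ and $Y$ have intensity at most $C\varepsilon\nu$. Such a jump with $|h\cdot e|>r$ occurs with probability at most $C\varepsilon T/V_e(r)^2$.

Now let $g(h)=(h\cdot e)\mathbf 1\{|h\cdot e|\le r,\ |h|\le\rho\}$. If no such jump occurs and $\mathcal B$ fails, then $Z\cdot e=M+A$ on $[0,T]$. Here the stopped martingale $M$ satisfies $\mathbb EM_T^2\le C\varepsilon T\|g\|_{L^2(\nu)}^2$. The compensator is the process $A$ from Proposition 3.2, since $\int g\bar a\,d\nu=0$.

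Using $T^{\sigma/2}\le\varepsilon$, and applying (i) on $\mathcal B$, we find

$$
\mathbb P\Big(V_e\big(\sup_{t\le T}|Z_t\cdot e|\big)>v\Big)\le C\Big(\varepsilon\wedge\frac T{v^2}\Big)+C\Big(1\wedge\frac{\varepsilon T}{v^2}\Big).
$$

Integration against $pv^{p-1}dv$ proves (ii). ∎

By (i), the laws of the approximating processes are tight. Hence (2.4) extends to all bounded $g$, and $P_{t_0,t}1=1$. For every Lévy measure, we also get

$$
1-P^D_{t-T,t}1\le CT/V(d_D)^2\quad\text{a.e. in }D.\tag{4.1}
$$

## 5. Boundary decay

Until Subsection 5.3, $\nu$ is finite as in Section 3, and $n$ is a unit vector with $V_n<\infty$.

### 5.1. Translation invariant case

Let $S=Y\cdot n$ and $\underline S_t=\inf_{t'\le t}S_{t'}$.

We use the following result from [BGR15, Propositions 2.4 and 2.6]. Consider a symmetric Lévy process on $\mathbb R$ that is not compound Poisson, with Gaussian coefficient $b^2$ and Lévy measure $\nu_1$. Started at $y>0$, it stays positive up to time $t$ with probability comparable to

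$$
1\wedge t^{-1/2}\Big(\frac{b^2}{y^2}+\int1\wedge\frac{h^2}{y^2}\,\nu_1(dh)\Big)^{-1/2},
$$

with absolute constants. We add a small Brownian motion to $S$ and let it tend to zero. Since $V_n(2y)\le2V_n(y)$, we obtain

$$
\mathbb P(y+\underline S_t\ge0)\asymp1\wedge\frac{V_n(y)}{\sqrt t},\qquad y,t>0.\tag{5.1}
$$

By right continuity, this also holds at $y=0$, with $V_n(0+)$ on the right.

The next lemma constructs the classical renewal function in the form we need.

**Lemma 5.1.** *There is a nondecreasing function $U:\mathbb R\to[0,\infty)$ with $U=0$ on $(-\infty,0)$ and $U\asymp V_n$ on $(0,\infty)$, such that for all $y,y'\in\mathbb R$ and $0<t\le1$,*

$$
|U(y)-U(y')|\le CV_n(|y-y'|),\qquad\sqrt t\,\mathbb P(y+\underline S_t\ge0)\le CU(y),
$$

$$
U(y)=\mathbb E\big[U(y+S_t);\ y+\underline S_t\ge0\big].
$$

*Proof.* Let $F_\theta(y)=\mathbb P(y+\underline S_\zeta\ge0)$, where $\zeta$ is an independent exponential time of rate $\theta$. By (5.1), $F_\theta(y)\asymp1\wedge\sqrt\theta\,V_n(y+)$ for $y\ge0$.

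The strong Markov property at the first passage below $-y$ gives $F_\theta(y+y')\le F_\theta(y)+F_\theta(y')$ for $y,y'\ge0$. The Markov property at time $t$ gives

$$
0\le F_\theta(y)-e^{-\theta t}\,\mathbb E\big[F_\theta(y+S_t);\ y+\underline S_t\ge0\big]\le\theta t.
$$

By Helly's theorem, $F_\theta/\sqrt\theta$ converges pointwise to some $U$ along a sequence $\theta\to0$. All claims follow, the last one by dominated convergence and Lemma 4.1(i). ∎

This invariance is stable under arbitrary perturbations of the path.

**Lemma 5.2.** *Let $t\le1$ and $D=y+S+W$ on $[0,t]$, where $W$ is any càdlàg process, possibly dependent on $S$. Put $W^*=\sup_{[0,t]}|W|$ and $\mathcal A=\{\inf_{[0,t]}D\ge0\}$. For $\delta\in(0,1]$, set*

$$
\varepsilon=\delta\sqrt t+\delta^{-3}\,\mathbb EV_n(W^*).
$$

*Then*

$$
\big|\mathbb E[U(D_t);\mathcal A]-U(y)\big|\le C\varepsilon,\qquad\sqrt t\,\mathbb P(\mathcal A)\le C\big(U(y)+\varepsilon\big).
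$$

*Proof.* Let $G(y)=U(y+S_t)\mathbf 1\{y+\underline S_t\ge0\}$. This is nondecreasing in $y$, and $\mathbb EG(y)=U(y)$. Both $G(y)$ and $U(D_t)\mathbf 1_{\mathcal A}$ lie between $G(y-W^*)$ and $G(y+W^*)$.

Let $\eta=\sup\{r\ge0:V_n(r)\le\delta\sqrt t\}$. Then

$$
\pi:=\mathbb P(W^*>\eta)\le\frac{\mathbb EV_n(W^*)}{\delta\sqrt t}.
$$

The event $\{W^*\le\eta\}$ contributes an error of at most $U(y+\eta)-U(y-\eta)\le C\delta\sqrt t$.

On its complement we use, with $S^*=\sup_{[0,t]}|S|$,

$$
G(y+W^*)-G(y-W^*)\le CV_n(W^*)+CV_n(S^*).
$$

If the two indicators agree, this follows from Lemma 5.1. If they differ, then $y-W^*+\underline S_t<0$, so $y+W^*+S_t\le2W^*+2S^*$, and it follows again.

By Hölder's inequality and Lemma 4.1(i) with $p=\frac32$,

$$
\mathbb E[V_n(S^*);W^*>\eta]\le C\sqrt t\,\pi^{1/3}\le C\sqrt t\,(\delta+\delta^{-2}\pi)\le C\varepsilon.
$$

This proves the first claim. The second follows from $\mathbb P(\mathcal A)\le\mathbb P(y+\eta+\underline S_t\ge0)+\pi$ and Lemma 5.1. ∎

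### 5.2. Iteration over time scales

Let $\ell>0$, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(0)=0$. For either choice of sign, define

$$
D_t=\ell+(X_t-x)\cdot n\pm\omega(R_t),\qquad\tau=\inf\{t:D_t<0\}.
$$

**Proposition 5.3.** *Let $M>0$, $0<\kappa\le\sigma/4$, and $p=1+\kappa$. There are $T_0,c,C>0$, depending only on $d,\sigma,\lambda,\Lambda,M,\kappa$, with the following property. Let $T\le T_0$ and $v=V_n(\ell)\wedge\sqrt T$. Assume that*

$$
V_n(\omega(r))\le M(V(r)+v)^p\qquad\text{for all }r\ge0.\tag{5.2}
$$

*(i) We have $\mathbb P(\tau>T)\le Cv/\sqrt T$ and $\mathbb EV(R_{T\wedge\tau})^p\le CvT^{\kappa/2}$.*

*(ii) For the minus sign,*

$$
\mathbb P\big(\tau>T,\ V_n(D_T+\ell)\ge c\sqrt T,\ V(R_T)\le C\sqrt T\big)\ge c\,v/\sqrt T.
$$

*Proof.* Freeze the coefficient at $(0,x)$. Consider an interval $[t',t]$ with $t'\in\{0,t/2\}$ and $v^2\le t\le1$. On it, the increment of $D$ is the increment of $S$ plus an error $W$. This error is bounded by the absolute increment of $Z\cdot n$ plus $\omega(R_t)$.

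The Markov property, Lemma 4.1, and (5.2) give

$$
\begin{aligned}
\mathbb E[V_n(W^*)\mid\mathcal F_{t'}]&\le C\sqrt t\,\big(t^{1/4}+R_{t'}\wedge1\big)^{\sigma/2}+C\big(t^{p/2}+V(R_{t'})^p\big)\\
&\le C\big(t^{p/2}+V(R_{t'})^p\big).
\end{aligned}\tag{5.3}
$$

The last step uses $\kappa\le\sigma/4$, the bound $(r\wedge1)^{\sigma/2}\le V(r)^\kappa$, and Young's inequality.

**Step 1: the case $v=\sqrt T$.** Here (i) follows from Lemma 4.1(i). On $[0,T]$, estimate (5.3) gives $\mathbb P(W^*>\ell/2)\le CT^{\kappa/2}$, while (5.1) gives $\mathbb P(\ell/2+\underline S_T\ge0)\ge c$. Together with the tail bound for $R_T$, this proves (ii) for small $T_0$.

**Step 2: proof of (i) when $v=V_n(\ell)<\sqrt T$.** Choose $t_0\in[v^2,2v^2)$ and $N\ge0$ with $2^Nt_0=T$. Put $t_{-1}=0$ and $t_k=2^kt_0$ for $k\ge0$. Define

$$
\mathcal A_k=\{\tau>t_k\},\qquad U_k=\mathbb E[U(D_{t_k});\mathcal A_k],\qquad Q=\max_{-1\le k\le N}\sqrt{t_{k+1}}\,\mathbb P(\mathcal A_k).
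$$

Note that $\mathbb P(\mathcal A_{-1})=1$ and $U_{-1}=U(\ell)\asymp v$.

The stopped process moves during $[t_{j-1},t_j]$ only on $\mathcal A_{j-1}$. Subadditivity of $V$, Minkowski's inequality, and Lemma 4.1(i) therefore give

$$
\big\|V(R_{t_k\wedge\tau})\big\|_{L^p(\mathbb P)}\le C\sum_{j=0}^k\mathbb P(\mathcal A_{j-1})^{1/p}\sqrt{t_j}\le C\big(Q\,t_k^{\kappa/2}\big)^{1/p}.\tag{5.4}
$$

Apply Lemma 5.2 on $[t_{k-1},t_k]$, conditionally on $\mathcal F_{t_{k-1}}$, with $\delta=t_k^{\kappa/8}$. By (5.3) and (5.4), the error integrated over $\mathcal A_{k-1}$ is at most

$$
C\delta Q+C\delta^{-3}Q\,t_k^{\kappa/2}\le CQ\,t_k^{\kappa/8}.
$$

Thus, for $0\le k\le N$,

$$
|U_k-U_{k-1}|\le CQ\,t_k^{\kappa/8},\qquad\sqrt{t_k}\,\mathbb P(\mathcal A_k)\le CU_{k-1}+CQ\,t_k^{\kappa/8}.
$$

Summing the first inequality gives $|U_k-U(\ell)|\le CQT^{\kappa/8}$. The second then gives $Q\le Cv+CQT^{\kappa/8}$. For small $T_0$ we conclude that

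$$
Q\le Cv,\qquad U_N\ge cv.\tag{5.5}
$$

Together with (5.4), this proves (i).

**Step 3: proof of (ii).** For the minus sign, $U(D_T)\le Cv+CV_n(|(X_T-x)\cdot n|)$. Repeating (5.4) for the normal component, we get

$$
\mathbb E[U(D_T)^p;\tau>T]\le CvT^{\kappa/2}.\tag{5.6}
$$

By (i), the event $\{V_n(D_T+\ell)<c_1\sqrt T\}$ contributes at most $Cc_1v$ to $U_N$. By (i), (5.6), and Hölder's inequality, the event $\{V(R_T)>C_1\sqrt T\}$ contributes at most $CC_1^{-\kappa}v$.

Choose $c_1$ small and $C_1$ large, and let $\mathcal G$ be the remaining part of $\{\tau>T\}$. Then (5.5) and (5.6) give

$$
cv\le\mathbb E[U(D_T);\mathcal G]\le\big(CvT^{\kappa/2}\big)^{1/p}\,\mathbb P(\mathcal G)^{\kappa/p}.
$$

Hence $\mathbb P(\mathcal G)\ge cv/\sqrt T$. ∎

### 5.3. Proof of Theorem 1.1

Since $V\le1$ on $(0,1]$, we may assume $\kappa\le\sigma/4$ in (1.4).

There are $r_0\in(0,\frac1{32})$ and $M_0\ge0$ with the following property. If $x\in\Omega$, $\delta=d_\Omega(x)\le r_0$, $n=n(x)$, and $y\in B_{2r_0}(x)$, then

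$$
y\in\Omega\ \Longrightarrow\ 2\delta+(y-x)\cdot n+M_0|y-x|^{1+\alpha}\ge0,\tag{5.7}
$$

$$
\tfrac\delta2+(y-x)\cdot n-M_0|y-x|^{1+\alpha}\ge0\ \Longrightarrow\ y\in\Omega.\tag{5.8}
$$

This follows by writing $\partial\Omega$ as a graph over its tangent plane at the point nearest to $x$. For half-spaces both implications hold with $M_0=0$. For convex domains, (5.7) holds with $M_0=0$.

**Proof of (i).** If $d_\Omega(x)>r_0$, the claim follows from (2.1) and (4.1) for small $T_0$. If $V_n=\infty$, which is only possible when $M_0=0$, then $X\cdot n$ is constant and the claim is clear.

Otherwise, fix $x$ and $T\le T_0$, and put $\omega(r)=M_0(r\wedge r_0)^{1+\alpha}$. We have $V_n(\omega(r))\le CV(r)^p$, by (1.4) or because $\omega=0$. By Lemma 2.1, condition (5.2) holds for $\nu^m$ when $m$ is large. We apply Proposition 5.3 to the process in (2.3) associated with $\nu^m$.

For the upper bound, take the plus sign and $\ell=2\delta$. By (5.7), a path that stays in $\Omega$ up to time $T$ satisfies $\tau>T$ or $R_{T\wedge\tau}\ge r_0$. Therefore

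$$
P^{\Omega,m}_{0,T}1(x)\le Cv/\sqrt T+Cr_0^{-p}v\le Cv/\sqrt T.
$$

For the lower bound, take the minus sign and $\ell=\delta/4$. On the event in Proposition 5.3(ii), we have $R_T\le C\sqrt{T_0}<r_0$ by (2.1). By (5.8), the path stays in $\Omega$. Since the expression in (5.8) is Lipschitz in $y$, we also have on this event

$$
d_\Omega(X_T)\ge c\,\big((D_T+\ell)\wedge r_0\big).\tag{5.9}
$$

Thus $P^{\Omega,m}_{0,T}1(x)\ge cv/\sqrt T$. Letting $m\to\infty$ and using (2.4) proves (i).

**Proof of (ii).** Let $\widetilde\Omega=B_2\setminus(\overline{B_{13/16}}\setminus\Omega)$, and fix a small $T\le T_0\wedge\frac14$. For $t\in[t_0,t_0+T]$, set

$$
\phi(t)=2P^{\widetilde\Omega}_{t_0,t}1+C\int_{t_0}^tP^{\widetilde\Omega}_{t',t}1\,dt'.
$$

Then $\partial_t\phi-\mathcal L_t\phi=C$ in $\widetilde\Omega$. By (4.1), $\phi\ge1$ in $B_1\setminus B_{7/8}$. The maximum principle in $\Omega\cap B_{7/8}$ gives $|u|\le\phi$.

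The proof of the upper bound in (i) only used the shape of the domain in $B_{2r_0}(x)$. It therefore applies to $\widetilde\Omega$ at points $x\in\Omega\cap B_{3/4}$, and gives $\phi(t_0+T,x)\le CV_{n(x)}(d_\Omega(x))$. ∎

## 6. $C^s$ regularity and Hopf lemma

From now on we assume (1.5). Since $V_e(r)^{-2}\asymp r\int_0^{1/r}\psi(\xi e)\,d\xi$, we have

$$
V_e(r)\asymp V(r)\asymp r^s\qquad\text{for }r\le1.
$$

In particular, (1.4) holds with $\kappa=\alpha$. We write $r=T^{1/2s}$, where $T\le1$.

If $|F(y)-F(y')|\le|y-y'|^s\wedge1$, then Lemma 4.1(i) and (2.4) give

$$
|P_{t-T,t}(Fg)-F\,P_{t-T,t}g|\le C\sqrt T\,\|g\|_\infty.\tag{6.1}
$$

Let $\bar P_T$ be the convolution semigroup with Lévy measure $\bar a\nu$, where the coefficient is frozen at $(t,z)$.

**Lemma 6.1.** *Let $\phi(\rho)=A\rho^\gamma+A'\rho^{\gamma'}$, with $A,A'\ge0$ and $\gamma,\gamma'\in(0,1\wedge2s)$. If $|F(y)-F(y')|\le\phi(|y-y'|\wedge1)$, then*

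$$
|P_{t-T,t}F-\bar P_TF|\le CT^c\phi(r)\ \text{ a.e. in }B_r(z),\qquad|\nabla\bar P_TF|\le C\phi(r)/r.
$$

*The constants also depend on $\gamma$ and $\gamma'$.*

*Proof.* Apply Lemma 4.1(ii) in the coordinate directions with $p=1\vee(\gamma/s)$, using Jensen's inequality if $\gamma<s$. This gives $\mathbb E(|Z_T|\wedge1)^\gamma\le CT^cr^\gamma$ for every $\nu^m$, and likewise for $\gamma'$. The first claim follows as $m\to\infty$.

For the second claim, split the frozen process into its jumps with $|h|>r$ and its jumps with $|h|\le r$. Convolution with the law of the first part preserves the modulus of continuity. The second part, at time $T$ and divided by $r$, has characteristic function $e^{-\tilde\psi}$, where

$$
\tilde\psi(\xi)\ge c|\xi|^{2s}-C,\qquad|\nabla\tilde\psi|\le C|\xi|,\qquad|D^k\tilde\psi|\le C_k\ \ (k\ge2).
$$

So its density $q$ is bounded in the Schwartz class. The claim follows from $\int\nabla q=0$ and $\int\phi(r|y|)\,|\nabla q(y)|\,dy\le C\phi(r)$. ∎

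Fix $\gamma\in(s,1\wedge2s)$.

**Lemma 6.2.** *There is $T_1\in(0,\frac14]$ such that $[P_{t_0,t_0+t}g]_{C^\gamma}\le Ct^{-\gamma/2s}\|g\|_\infty$ for $t\le T_1$.*

*Proof.* By approximation, we may assume $g\in C_c^\infty$, $\|g\|_\infty\le1$, and $t_0=0$. Put $u(t)=P_{0,t}g$ and $\gamma'=s\wedge\frac\sigma2$. For $\varepsilon>0$, set

$$
\phi_t(\rho)=(\rho\,t^{-1/2s})^\gamma+\varepsilon(\rho\,t^{-1/2s})^{\gamma'}.
$$

Let $N\ge1$ be minimal such that $|u(t,x)-u(t,y)|\le N\phi_t(|x-y|)$ for all $x,y$ and $t\le T_1$. It is finite by Lemmas 3.3 and 2.1.

Given $x\ne y$, put $\rho=|x-y|$, $r=K\rho$, and $T=r^{2s}$, where $K>1$ is chosen below. If $T>t/2$, then

$$
|u(t,x)-u(t,y)|\le2\le CK^\gamma\phi_t(\rho).
$$

If $T\le t/2$, then Lemma 6.1 applies to $F=u(t-T)$, with $\phi=2N\phi_t$ and $z=x$. It gives

$$
|u(t,x)-u(t,y)|\le CN\big(K^{-1}+T_1^c\big)\phi_t(r)\le CN\big(K^{\gamma-1}+K^\gamma T_1^c\big)\phi_t(\rho).
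$$

Choose first $K$ large and then $T_1$ small. We obtain $N\le C+N/2$, uniformly in $\varepsilon$. Now let $\varepsilon\to0$. ∎

**Proof of Theorem 1.2(i).** Let $\eta(x)=(|x|-\frac58)_+\wedge1$. By Theorem 1.1(ii),

$$
|u(t)|\le C(d_\Omega^s\wedge1)+C\eta\qquad\text{for }t\ge-\tfrac34.
$$

Fix $t_0\ge-\frac34$ and a small $T$. On $[t_0,t_0+T]$, consider $w(t)=u(t)-P_{t_0,t}u(t_0)$. By (6.1),

$$
|w(t)|\le C\sqrt T+CP_{t_0,t}\eta\qquad\text{outside }\Omega\cap B_{3/4}.
$$

Indeed, $u=d_\Omega=0$ in $B_{3/4}\setminus\Omega$. Outside $B_{3/4}$, we have $|w|\le2$ and $P_{t_0,t}\eta\ge\frac18-C\sqrt T$.

Since $w(t_0)=0$ and the source is bounded, the maximum principle extends this bound to $\Omega\cap B_{3/4}$. In $B_{5/8}$ we have $P_{t_0,t}\eta\le C\sqrt T$, so $|w|\le C\sqrt T$ there.

Let $v=\zeta u$, where $\zeta\in C_c^\infty(B_{5/8})$ equals $1$ on $B_{1/2}$. Using (6.1) once more, we get

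$$
\|v(t)-P_{t-T,t}v(t-T)\|_\infty\le C\sqrt T\qquad\text{whenever }t-T\ge-\tfrac34.\tag{6.2}
$$

For $t>-\frac12$, put $h_k=2^{-k}T_1$ and $v_k=P_{t-h_k,t}v(t-h_k)$. By (6.2), the difference $v_{k+1}-v_k$ is the image under $P_{t-h_{k+1},t}$ of a function bounded by $C\sqrt{h_k}$. Lemma 6.2 and summation give

$$
[v_k]_{C^\gamma}\le Ch_k^{(s-\gamma)/2s},\qquad\|v(t)-v_k\|_\infty\le C\sqrt{h_k}.
$$

Choosing $h_k\asymp|x-y|^{2s}$ shows that $[v(t)]_{C^s}\le C$. Then (6.1) and (6.2) give $\|v(t)-v(t-T)\|_\infty\le C\sqrt T$. ∎

**Proof of Theorem 1.2(ii).** Let $T\le T_0$, $r=T^{1/2s}$, and $x_0\in\mathbb R^d$. Set

$$
D=\Omega\cap B_{Cr}(x_0),\qquad A=\{y\in D:d_\Omega(y)\ge cr\}.
$$

We claim that

$$
P^D_{t-T,t}\mathbf 1_A\ge c\,\big(1\wedge d_\Omega^s/\sqrt T\big)\qquad\text{a.e. in }\Omega\cap B_r(x_0).\tag{6.3}
$$

If $d_\Omega(x)\le r_0$, consider the event used for the lower bound in Subsection 5.3. On it, $R_T\le Cr$ and, for large $m$, $D_T+\ell\ge cr$. By (5.9), the path stays in $D$ and ends in $A$. If $d_\Omega(x)>r_0$, the claim follows from Lemma 4.1(i).

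The maximum principle gives $u(t)\ge P^D_{t-T,t}u(t-T)$ whenever $D\subset B_{7/8}$. Fixing a small $T$ and applying (6.3) proves (ii). ∎

## 7. Boundary Harnack result

We follow the blow-up scheme of [FR17, SW25]. As in [DS15], we expand $u_1$ in terms of $u_2$ itself. This is why $\sigma$ does not restrict $\beta$.

We use the following Liouville theorem [GR26, Theorem 1.1]. Let $L$ be a symmetric Lévy operator on $\mathbb R$ whose symbol is comparable to $|\xi|^{2s}$ for all $\xi$. Consider continuous solutions of $Lb=0$ in $(0,\infty)$ that vanish on $(-\infty,0]$ and grow at most like $|y|^\mu$, with $\mu<2s$. These solutions form a one-dimensional space.

Write $Q_r=(-r^{2s},0)\times B_r$. Suppose that $u$ solves the Dirichlet problem in $Q_r$, with $r\le1$. Suppose also that

$$
|u(t,x)|\le A\big(1+(|x|\wedge1)/r\big)^\mu\quad\text{in }(-r^{2s},0)\times\mathbb R^d,\qquad0\le\mu<2s.
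$$

Truncating $u$ outside $B_{2r}$ and rescaling Theorem 1.2(i) gives

$$
[u]_{C^s_p(Q_{cr})}\le Cr^{-s}\big(A+r^{2s}\|f\|_\infty\big).\tag{7.1}
$$

If $\Omega$ is a half-space, $a\equiv1$, and (1.5) holds for all $\xi$, then this is valid for all $r>0$, with $|x|$ in place of $|x|\wedge1$.

**Proof of Theorem 1.3.** Translate a point of $(-\frac14,0]\times(\partial\Omega\cap B_{3/8})$ to the origin. Fix a small radius $r_2$. For $r\le r_2$, set

$$
q_r=\frac{\iint_{Q_r}u_1u_2}{\iint_{Q_r}u_2^2},\qquad\Theta(r)=r^{-s-\beta}\|u_1-q_ru_2\|_{L^\infty(Q_r)}.
$$

Since $|u_1|\le Cd_\Omega^s$ and $u_2\asymp d_\Omega^s$, we have $|q_r|\le C$ and

$$
|q_{2r}-q_r|\le Cr^\beta\big(\Theta(r)+\Theta(2r)\big).\tag{7.2}
$$

We claim that $\Theta\le C$.

**Step 1: blow-up.** Suppose not. Then there are operators, domains, solutions, and radii $r_k\to0$ such that $\theta_k=\Theta(r_k)\to\infty$ and $\Theta\le2\theta_k$ on $[r_k,r_2]$. Define

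$$
v_k(t,x)=\frac{(u_1-q_{r_k}u_2)(r_k^{2s}t,r_kx)}{\theta_kr_k^{s+\beta}},\qquad w_k(t,x)=\frac{u_2(r_k^{2s}t,r_kx)}{r_k^s}.
$$

Then $\|v_k\|_{L^\infty(Q_1)}=1$ and $\iint_{Q_1}v_kw_k=0$. By (7.2), both functions are bounded by $C(R\wedge r_k^{-1})^{s+\beta}$ in $Q_R$ for $R\ge1$, wherever they are defined. Their source terms tend to zero because $\beta<s$.

By (7.1), a subsequence converges locally uniformly to functions $v$ and $w$. They vanish outside a half-space $\{x\cdot n>0\}$, and $w\ge c_0(x\cdot n)_+^s$.

**Step 2: the limit equation.** Let $\nu_k(E)=r_k^{2s}(\bar a\nu)(r_kE)$, with the coefficient frozen at the origin. By (1.5), for $\eta\le1\le R\le r_k^{-1}$,

$$
\int_{|h|<\eta}|h|^{1+s}\,d\nu_k\le C\eta^{1-s},\qquad\int_{|h|>R}(|h|\wedge r_k^{-1})^{s+\beta}\,d\nu_k\le CR^{\beta-s}.\tag{7.3}
$$

Hence a subsequence converges vaguely on $\mathbb R^d\setminus\{0\}$ to a measure $\nu_\infty$ whose symbol is comparable to $|\xi|^{2s}$ for all $\xi$.

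Test the rescaled equations with a smooth function compactly supported in the half-space. The uniform $C^s$ bounds, the growth bounds, and (7.3) make the contributions of small and large $h$ uniformly small. In the remaining region, the difference between the true and the frozen coefficient tends to zero uniformly. Thus $v$ and $w$ solve the translation invariant equation for $\nu_\infty$ in the sense of distributions.

Testing with $\chi^2v_k$ and $\chi^2w_k$, for cutoffs $\chi$, gives uniform local bounds in $L^2_tH^s$. Smooth functions compactly supported in the half-space are dense among the $H^s$ functions vanishing outside it. So $v$ and $w$ are weak solutions.

**Step 3: classification.** By (7.1), $[v]_{C^s_p(Q_R)}\le CR^\beta$. Any fixed increment of $v$ in time or in a tangential direction is therefore a solution with growth $R^\beta$. Apply (7.1) to this increment and let $R\to\infty$. Since $\beta<s$, it is constant, and hence zero.

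Thus $v$ depends only on $x\cdot n$, and so does $w$. By the Liouville theorem, $v$ is a multiple of $w$. The relation $\iint_{Q_1}vw=0$ forces $v=0$, which contradicts $\|v\|_{L^\infty(Q_1)}=1$. This proves the claim.

**Step 4: conclusion.** By (7.2), every boundary point $(t,z)$ under consideration has a bounded coefficient $q(t,z)$ such that

$$
|u_1-q(t,z)u_2|\le Cr^{s+\beta}\qquad\text{in }(t,z)+Q_r,\quad r\le r_2.
$$

Comparing these expansions on overlapping cylinders shows that $q\in C^\beta_p$.

Let $\rho=d_\Omega(x)$ be small, and let $z$ be a boundary point nearest to $x$. By (7.1), the $C^s_p$ seminorm of $u_1-q(t,z)u_2$ in $(t,z)+Q_{2\rho}$ is at most $C\rho^\beta$. In $(t,x)+Q_{\rho/2}$ we have $u_2\ge c\rho^s$, and therefore

$$
[u_1/u_2]_{C^\beta_p}\le C,\qquad|u_1/u_2-q(t,z)|\le C\rho^\beta.
$$

The first bound handles pairs of points in such a cylinder. The second, together with $q\in C^\beta_p$, handles all other pairs near the boundary. Away from the boundary, the result follows from Theorem 1.2(i). ∎

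## 8. Dirichlet heat kernel bounds

### 8.1. Upper bound

By (1.5), $\mathcal E_t(u,u)+\|u\|_2^2\ge c\|u\|_{H^s}^2$. Nash's argument [Nas58], applied to $P$ and to its adjoint, shows that $P_{t-T,t}$ has a kernel bounded by $CT^{-d/2s}$ for $T\le1$. By (2.3) and Lemma 2.1, $0\le P^\Omega\le P$, so the same holds for $P^\Omega_{t-T,t}$.

Splitting $[0,t]$ into three equal parts gives

$$
p_\Omega(t,x,y)\le Ct^{-d/2s}\;P^\Omega_{2t/3,t}1(x)\;(P^\Omega_{0,t/3})^*1(y).
$$

Theorem 1.1(i) now yields the upper bound in Theorem 1.4. ∎

### 8.2. Lower bound

Let $p$ and $p^\Omega$ be the kernels of $P_{t-T,t}$ and $P^\Omega_{t-T,t}$, where $T$ is small and $r=T^{1/2s}$.

**Step 1: the whole space.** By Fourier inversion, the density $q$ of $\bar P_T$ satisfies $q(0)\ge cr^{-d}$ and $|\nabla q|\le Cr^{-d-1}$. Hence $q\ge cr^{-d}$ in $B_{2c_2r}$, for some $c_2\in(0,1)$.

Let $\varphi=(1-|\cdot-y|/(\delta r))_+$, where $\delta\le c_2$. Lemma 6.1 gives

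$$
P_{t-T,t}\varphi(x)\ge cr^{-d}\int\varphi-C\delta^{-s}T^c\qquad\text{for a.e. }x\in B_{c_2r}(y).
$$

Lemma 6.2 for the adjoint, together with the kernel bound above, gives $[p(x,\cdot)]_{C^\gamma}\le Cr^{-d-\gamma}$. Therefore

$$
p(x,y)\ge\big(c-C\delta^\gamma-C\delta^{-d-s}T^c\big)r^{-d}.
$$

Choosing first $\delta$ and then $T$ small, we get $p(x,y)\ge cr^{-d}$ for a.e. $x,y$ with $|x-y|\le c_2r$.

**Step 2: the interior.** Split the time interval in half, and write

$$
P_2P_1-P_2^\Omega P_1^\Omega=(P_2-P_2^\Omega)P_1+P_2^\Omega(P_1-P_1^\Omega).
$$

If $d_\Omega(x),d_\Omega(y)\ge Kr$ and $Kr\le1$, then (4.1) and the kernel bound give $p-p^\Omega\le CK^{-2s}r^{-d}$. For a fixed large $K$, we conclude that

$$
p^\Omega(x,y)\ge cr^{-d}\qquad\text{if }|x-y|\le c_2r\ \text{ and }\ d_\Omega(x),d_\Omega(y)\ge Kr.\tag{8.1}
$$

**Step 3: the boundary.** Let $A$ be the set in (6.3). For small $r$, any two points of $A$ are joined by a curve of length at most $Cr$ on which $d_\Omega\ge c_3r$.

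Choose $\theta>0$ so small that the distance condition in (8.1), for the time step $\theta T$, holds wherever $d_\Omega\ge c_3r/2$. Chain (8.1) along a fixed number $N$ of balls centered on the curve. This shows that the kernel of $P^\Omega$ over any time interval of length $N\theta T$ is at least $cr^{-d}$ a.e. on $A\times A$. Neither $N$ nor $\theta$ depends on $T$.

Given $t\le T_0$, take $T=t/(2+N\theta)$. Use the preceding bound on $[T,t-T]$, estimate (6.3) on $[t-T,t]$, and its adjoint version on $[0,T]$. For a.e. $x,y\in\Omega\cap B_r(x_0)$, we obtain

$$
p_\Omega(t,x,y)\ge c\Big(1\wedge\frac{d_\Omega^s(x)}{\sqrt T}\Big)\Big(1\wedge\frac{d_\Omega^s(y)}{\sqrt T}\Big)r^{-d}.
$$

Since $T\asymp t$ and $x_0$ is arbitrary, Theorem 1.4 follows. ∎
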